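# Neutrinoless double electron capture away from resonance: the radiative rate to all orders in Zα and the competing channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Searches for non-resonant neutrinoless double electron capture, 0ν2EC, depend on which particle removes the energy release Q. The single-photon rate for 0⁺→0⁺ transitions is obtained in closed form, for any Q and to all orders in Zα. It contains the Breit–Wigner resonance and becomes elementary at large Q. Exchange almost cancels the 1S,2S capture that Sujkowski and Wycech took as dominant at large Q, and the cancellation persists at Z = 80. The 1S,2P capture dominates instead. The two-photon and conversion rates below the positron threshold are derived to leading order in Zα. Conversion, treated as the main channel in the latest ⁴⁰Ca search, amounts to about 0.2% there. The two-neutrino background vanishes with the fifth power of the distance from the line.

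## Introduction

The observation of

$$(A,Z)+e+e\to(A,Z-2)+X, \tag{1}$$

with no neutrinos in X, would show that lepton number is violated. Sujkowski and Wycech [1] proposed to look for X = γ. They gave one formula for a "magnetic" 1S,2S capture at large Q and another for the atomic resonance anticipated in [2]. They noted an exchange cancellation in the first, but regarded it as a small-Z effect.

Later work has concentrated on the resonance, described by a Breit–Wigner formula [3,4]. Less is known away from it. Doi and Kotani [5] classified the possible X and showed that two K electrons cannot produce a single photon. Frekers [6] pointed to E1 inner bremsstrahlung from P states. Merle [7] estimated the ³⁶Ar rate and argued that conversion is small in that atom. Karpeshin et al. [8] added shake-off, written as a capture amplitude times a one-electron overlap.

The experiments make conflicting assumptions. GERDA looks for the photon line in ³⁶Ar [9]. AMoRE assigns 85% of the ⁴⁰Ca decays to KK capture with conversion, and describes the photon-to-conversion ratio in KL capture as undetermined [10].

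This paper derives:

- the single-photon rates for the K and L shells, exact in ζ = Zα at every Q, eqs. (5)–(10);
- their elementary large-Q limit, still exact in ζ, eqs. (14)–(16);
- the leading rates of the competing channels, eqs. (19), (20), (22) and (25).

The channels scale as αζ⁸ (one photon, 1S,2P), αζ¹⁰ (one photon, 1S,2S), α²ζ⁶ (two photons) and α²ζ¹¹ (conversion).

The one-electron Green's function method is that of Glauber and Martin [11], whose extensions to higher shells are reviewed in [12]. The new results concern the antisymmetrised two- and three-electron amplitudes. I know refs. [5,7] through later accounts [9,10], so some overlap of the lowest-order results with theirs is possible. I know of no earlier solution to all orders.

## Amplitudes for single-photon capture

The model has a static nucleus, a point-like weak vertex, and independent electrons in closed subshells of one central field. "Exact" refers to this model. Correlations and the change of the field during the decay, of relative order 1/Z, are omitted. Throughout, m is the electron mass and x = Q/m.

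Let η = ψ_u − ψ_l be the difference of the upper and lower Dirac components, that is, √2 times the left-handed field. Majorana mass exchange gives

$$H_w=g\,\eta_1(0)\eta_2(0),\qquad g=\frac{(G_F\cos\theta_C)^2g_A^2\,m_{\beta\beta}M^{0\nu}}{4\pi R}, \tag{2}$$

where R is the nuclear radius. For an orbital a, put Y_a = η_a(0). This vanishes unless j = 1/2, and then Y = y_n ξ, with n the subshell and ξ a unit spinor. The usual KK mixing element [4] is V = g y_K².

Let the photon have momentum **k** along z, helicity λ and complex-conjugated polarisation vector **ε**. The Dirac equation is linear, so the photon perturbs each orbital separately. It changes Y_a by √(4πα/2Q) times

$$X_a=\eta\big[(E_a-Q-H)^{-1}\,\boldsymbol\alpha\cdot\boldsymbol\epsilon\;e^{-i\mathbf k\cdot\mathbf r}\psi_a\big](0). \tag{3}$$

Empty intermediate orbitals describe radiation before capture, and occupied ones describe radiation after it. Both mechanisms of [1] are therefore included. With u∧v = u₁v₂ − u₂v₁, the rate is

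$$\Gamma_\gamma=2\alpha g^2Q\sum_\lambda\sum_{a<b}\big|X_a\wedge Y_b+Y_a\wedge X_b\big|^2 . \tag{4}$$

For j = 1/2, angular momentum conservation gives X = A_n σ_ε ξ, where σ_ε = **σ·ε**. Any 2×2 matrix obeys Tu∧v + u∧Tv = (tr T) u∧v, and σ_ε is traceless. Summing over spins,

$$\Gamma_{nn'}=4\alpha g^2Q\sum_\lambda\big|A_ny_{n'}-A_{n'}y_n\big|^2,\qquad 
\Gamma_{nc}=2\alpha g^2Q\,y_n^2\sum_{\lambda,\;a\in c}|X_a|^2 , \tag{5}$$

where c is any subshell with j ≥ 3/2. The KK selection rule is the case n = n′.

**Green's function.** Write ψ = (GΩ_κ, iFΩ_{−κ})/r, with Ω_{−κ} = −σ_rΩ_κ and σ_r = **σ·r**/r. In the Coulomb field,

$$G'+\kappa G/r=(E+m+\zeta/r)F,\qquad F'-\kappa F/r=-(E-m+\zeta/r)G .$$

Only κ = ∓1 reach the origin. Set

$$E=E_a-Q,\quad \mu=\sqrt{m^2-E^2},\quad \nu=\zeta E/\mu,\quad \gamma=\sqrt{1-\zeta^2},\quad t=\zeta/(1+\gamma),\quad z=2\mu r .$$

For E < −m the prescription is E − i0. The solution that decays, or is outgoing, at infinity is built from Whittaker functions [13]:

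$$u=(\kappa+\zeta m/\mu)\,z^{-1/2}W_{\nu-1/2,\gamma}(z),\qquad v=z^{-1/2}W_{\nu+1/2,\gamma}(z).$$

Normalise the regular solutions to unity at the centre of the nucleus. At small r outside it they are Cr^γ(1, −t) for κ = −1 and Cr^γ(t, 1) for κ = +1. The constant C is common to both and independent of E, up to terms of order (m+Q)R.

Use W_{k,γ} → Γ(2γ)z^{1/2−γ}/Γ(½+γ−k) to evaluate the Wronskian. Dividing the outer solution by it gives the radial Green's functions with one end at the origin:

$$\begin{pmatrix}\mathcal G_\mp\\ \mathcal F_\mp\end{pmatrix}
=-\frac{(2\mu)^\gamma\,\Gamma(1+\gamma-\nu)}{C\,\Gamma(2\gamma+1)\,D_\mp}
\begin{pmatrix}\sqrt{m+E}\,(u+v)\\ \sqrt{m-E}\,(u-v)\end{pmatrix}, \tag{6}$$

$$D_-=\sqrt{m-E}-t\sqrt{m+E},\qquad D_+=\sqrt{m+E}+t\sqrt{m-E}.$$

With ⟨ ⟩ denoting the angular average, eq. (3) becomes

$$X=\int_0^\infty\! r\,dr\,\Big\langle e^{-i\mathbf k\cdot\mathbf r}\big[(\mathcal G_-+i\mathcal G_+\sigma_r)\sigma_\epsilon\psi_l+(i\mathcal F_-\sigma_r-\mathcal F_+)\sigma_\epsilon\psi_u\big]\Big\rangle . \tag{7}$$

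**Angular integrals.** Let w = Qr and j_l = j_l(w). The averages of the plane wave times 1, r̂_i, r̂_i r̂_j and r̂_i r̂_j r̂_l are, in turn,

$$j_0,\quad -ij_1\hat k_i,\quad \frac{j_1}{w}\delta_{ij}-j_2\hat k_i\hat k_j,\quad -i\frac{j_2}{w}(\delta_{ij}\hat k_l+\delta_{il}\hat k_j+\delta_{jl}\hat k_i)+ij_3\hat k_i\hat k_j\hat k_l .$$

Also σ_εσ_z = −σ_zσ_ε = λσ_ε. Choose the phases so that √(4π) y is the central value of G/r for S states and of F/r for P₁/₂ states. Then

$$\begin{aligned}
\sqrt{4\pi}\,A_S&=\int dr\,\big[\tfrac13(2j_2-j_0)\mathcal G_+F-j_0\mathcal F_+G-\lambda j_1(\mathcal G_-F+\mathcal F_-G)\big],\\
\sqrt{4\pi}\,A_{P_{1/2}}&=\int dr\,\big[\tfrac13(2j_2-j_0)\mathcal F_-G-j_0\mathcal G_-F+\lambda j_1(\mathcal G_+F+\mathcal F_+G)\big].
\end{aligned} \tag{8}$$

For P₃/₂ write Ω = √(3/4π) r̂·**χ**, where **χ** is a unit vector-spinor with **σ·χ** = 0. Only the projections 3λ/2 and λ/2 contribute, and they give

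$$\begin{aligned}
\sum_a|X_a|^2&=\frac{3|I_1|^2+|I_2|^2}{\pi},\qquad I_1=\int\frac{dr}{w}\,\big[j_1\mathcal F_-G-\lambda j_2\mathcal G_+F\big],\\
I_2&=\int dr\,\Big[j_2\mathcal G_-F+\Big(j_2-\frac{j_1}{w}\Big)\mathcal F_-G+\lambda\Big(j_1-\frac{3j_2}{w}\Big)\mathcal G_+F+\lambda j_1\mathcal F_+G\Big].
\end{aligned} \tag{9}$$

**Radial integrals.** Coulomb orbitals are finite sums of powers of r times e^{−βr}. The j_l are finite sums of powers times e^{±iQr}. Hence (8) and (9) are finite sums of the integrals [14]

$$\int_0^\infty\! r^{s-1}e^{-br}z^{-1/2}W_{k,\gamma}(z)\,dr=
\frac{\Gamma(s+\gamma)\Gamma(s-\gamma)}{(2\mu)^s\,\Gamma(s-k+\frac12)}\;
{}_2F_1\Big(s-\gamma,s+\gamma;s-k+\tfrac12;\frac{\mu-b}{2\mu}\Big), \tag{10}$$

with b = β ∓ iQ. Single terms may have poles in s. These cancel because the full integrals converge, so one shifts every s by δ and lets δ → 0.

Equations (5)–(10) are the closed solution. Since Cy_n is fixed by the normalised Coulomb orbital, C drops out of Γ_γ/V². This ratio depends only on ζ and Q.

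## Resonant and high-energy limits

**The resonance and its wings.** Let ζ → 0 with Q/ζ²m fixed. Only the dipole radiation of the 2P electron survives in the 1S,2P rate. Here 𝒢₋ → −2mΓ(1−ν)W_{ν,1/2}(z), with

$$\nu=2/\sqrt{1+3Q/Q_r},\qquad Q_r=3\zeta^2m/8 .$$

For U = −ζ/r, the commutator [H,**p**] = i∇U gives

$$(E_a-Q-H)^{-1}\mathbf p\,\psi=-Q^{-1}\big[\mathbf p\,\psi+i(E_a-Q-H)^{-1}(\nabla U)\psi\big].$$

For ψ ∝ **r** e^{−ζmr/2}, the ratio of the second term to the first at the origin is (2ζm/3)∫Γ(1−ν)W_{ν,1/2}e^{−ζmr/2}dr. Equation (10) then yields

$$\Gamma_{1S,2P}=\frac{\alpha\zeta^2V^2}{4Q}S^2,\qquad 
S=1+\frac{\nu}{3(1-\nu)}\,{}_2F_1\Big(1,2;2-\nu;\frac{2-\nu}{4}\Big). \tag{11}$$

The function S is the one-electron P-state factor of [11] in another form.

Near ν = 1 one has S ≃ (16/27)ζ²m/(Q−Q_r). Equation (11) becomes V²Γ_r/(Q−Q_r)² with Γ_r = 6(2/3)⁸αζ⁴m. This is the hydrogenic width for filling two K holes from a full 2P shell, which checks the normalisation. Within a few widths of the pole one must insert the total width and the true line energy, as in [1,4].

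The ratio of (11) to its Breit–Wigner approximation is (81/128)²S²(Q−Q_r)²/(QQ_r). It equals 1.14, 1.67 and 3.4 at Q/Q_r = 1.2, 2 and 5, and grows linearly beyond.

**Large Q at any Z.** For Q ≫ m one has μ ≃ −i(Q−E_a), ν ≃ −iζ, v ≃ z^νe^{−z/2} and u ≪ v. Equation (6) reduces to (𝒢₋, ℱ₋, 𝒢₊, ℱ₊) = (i, 1, −1, i)K, where

$$K=\frac{(2\mu)^\gamma\,\Gamma(1+\gamma+i\zeta)\,z^{-i\zeta}e^{-z/2}}{C\,\Gamma(2\gamma+1)(1+it)} .$$

The rapid oscillations in (7) cancel only along the photon direction. That direction contributes

$$X_a=\delta_{\lambda,+}\,\frac{\sigma_\epsilon}{Q}\int_0^\infty dr\,K(r)\,e^{-iQr}\,\eta_a(r\hat{\mathbf z}). \tag{12}$$

The neglected region r ≲ 1/Q is of relative order x^{−γ}.

Put ζ = sin θ. On this ray the spin-up j = 1/2 orbitals with principal number n = 1, 2 are

$$\eta=Cy\,(1-it)\,r^{\gamma-1}e^{-\beta r}(1+c\,mr),\qquad \beta+iE_a=im\,e^{-i\theta/n},$$

$$c_{K}=0,\qquad c_{L_1}=-\frac{e^{i\theta/4}\sin(\theta/2)}{\cos(3\theta/4)},\qquad c_{L_2}=-\frac{ie^{i\theta/4}\sin(\theta/2)}{\sin(3\theta/4)}. \tag{13}$$

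The integrals (12) are now Euler integrals with exponent γ − iζ = e^{−iθ}. Define Γ₀ = 4αg²Qy_K²|A_K|² and b_i = (A/y)_{L_i}/(A/y)_K. Then

$$\Gamma_0=\frac{4\alpha V^2}{Q}(2x)^{2\gamma}\frac{|\Gamma(\gamma+i\zeta)|^4}{\Gamma(2\gamma+1)^2}e^{-2\zeta(\pi-\theta)},\qquad
b_i=\exp\!\Big(-\frac{i\theta}{2}e^{-i\theta}\Big)\big(1-ic_{L_i}e^{-i\theta/2}\big). \tag{14}$$

Inserting the Coulomb density ratios y²_{L_i}/y_K² into (5), with N = 2cos(θ/2),

$$\frac{\Gamma_{KL_{1,2}}}{\Gamma_0}=\frac{(2\gamma+1)(2\pm N)}{2N^{2\gamma+2}(N\pm1)}\;|1-b_{1,2}|^2 . \tag{15}$$

The upper signs refer to L₁.

The 2P₃/₂ orbital is nodeless, with exponent γ₂ = 2cos φ and β + iE_a = ime^{−iφ}, where sin φ = ζ/2. Its angular density on the axis is twice that of the 1S state. The same integral gives

$$\frac{\Gamma_{KL_3}}{\Gamma_0}=\frac{2\,\zeta^{2\gamma_2+1}\,\Gamma(2\gamma+1)}{(2\zeta)^{2\gamma+1}\,\Gamma(2\gamma_2+1)}
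\left|\frac{\Gamma(\gamma_2+i\zeta)}{\Gamma(\gamma+i\zeta)}\right|^2e^{2\zeta(\varphi-\theta)} . \tag{16}$$

For small ζ the L₁, L₂ and L₃ ratios are ζ⁴/128, ζ²/96 and ζ²/48.

Without the exchange interference, |1−b₁|² would be replaced by 1 + |b₁|² ≈ 2. Its actual values are 6×10⁻⁴ at Z = 42, 4×10⁻³ at Z = 68 and 9×10⁻³ at Z = 80. Even in mercury, exchange lowers the asymptotic 1S,2S rate by a factor of about 200.

## Competing channels in light atoms

Now let ζ → 0 at fixed x. The process then takes place well inside the K orbit, and the orbitals can be expanded about the origin. For any screening, the atom enters only through

$$\rho=\sum_n\psi_{nS}(0)^2,\qquad d=\frac{3}{4\pi}\sum_nR'_{nP}(0)^2 .$$

Unscreened 1S and 2P shells give ρ = (ζm)³/π and d = (ζm)⁵/32π.

It is convenient to use the second-order equation for η [15],

$$\big[(i\partial_t)^2-(\mathbf p+e\mathbf A)^2-m^2-e\boldsymbol\sigma\cdot(\mathbf B-i\dot{\mathbf A})\big]\eta=0 .$$

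Take a free electron with momentum **q**, energy E_q and η = [1 − **σ·q**/(E_q+m)]ξ. A field e**A** = **a** e^{iωt−i**k·r**} adds Tη to it, with

$$T(\mathbf q)=\frac{(2\mathbf q-\mathbf k)\cdot\mathbf a+(\omega\mathbf a-i\mathbf k\times\mathbf a)\cdot\boldsymbol\sigma}{(E_q-\omega)^2-(\mathbf q-\mathbf k)^2-m^2}. \tag{17}$$

For a real photon, with h = δ_{λ,+}, this is

$$T(\mathbf q)=-\frac{\mathbf q\cdot\boldsymbol\epsilon/\omega+h\sigma_\epsilon}{E_q-q_z}. \tag{18}$$

**(a) One photon.** Since tr T(0) = 0, two electrons at rest do not radiate. For an S,P pair the amplitude linear in **q** is [T(**q**) − T(0)]ξ_a∧ξ_b, with

$$T(\mathbf q)-T(0)=-\frac{\mathbf q\cdot\boldsymbol\epsilon}{mQ}-\frac{h\,\sigma_\epsilon q_z}{m^2}.$$

The sum over P orbitals replaces q_iq_j by dδ_ij, and (4) gives

$$\Gamma_\gamma=\frac{4\alpha g^2\rho\,d}{m^3}\,\frac{2+x^2}{x}\;\longrightarrow\;\frac{\alpha\zeta^2V^2}{8Q}(2+x^2). \tag{19}$$

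The arrow denotes the unscreened 1S,2P value.

For an S wave, average T(**q**)η over the directions of **q**:

$$\frac Ay=-\frac hm+\frac{q^2}{6m^2Q}(1+2hx)+\dots$$

Normalised to y = 1, the 1S and 2S orbitals are the same regular solution at two energies. Coulomb corrections that do not depend on the energy therefore cancel in (5). What remains at leading order comes from Δq² = 2m(E_{2S}−E_{1S}) = 3ζ²m²/4:

$$\Gamma_{1S,2S}=\frac{\alpha\zeta^4V^2}{64\,Q}(1+2x+2x^2). \tag{20}$$

These plane-wave results check the Coulomb calculation independently. Equation (19) matches (11) for Q_r ≪ Q ≪ m. For x ≫ 1, eqs. (19) and (20) reproduce the small-ζ limits of (14)–(16).

**(b) Two photons.** From here on x < 2, so that positron emission is closed. A spin-singlet pair at rest can emit two photons. Its amplitude is proportional to tr T₁₂ − tr(T₁T₂), where T_i = −h_i**σ·ε**_i/m and T₁₂ describes both photons leaving one electron.

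Let s be the squared invariant mass of the photon pair. The A² term and the two iterations of (17) give

$$\mathrm{tr}\,T_{12}=\frac{4\,\boldsymbol\epsilon_1\cdot\boldsymbol\epsilon_2\,(1-h_1h_2x)}{s-2mQ}.$$

Subtracting tr(T₁T₂) = 2h₁h₂**ε**₁·**ε**₂/m² leaves

$$\mathcal A_{\gamma\gamma}=\frac{4\,\boldsymbol\epsilon_1\cdot\boldsymbol\epsilon_2}{s-2mQ}\Big(1-\frac{h_1h_2\,s}{2m^2}\Big). \tag{21}$$

Let ϑ be the opening angle, and put ω₁ = Qf and ℓ = sin²(ϑ/2). Then |**ε**₁·**ε**₂| is ℓ for equal helicities and 1 − ℓ for opposite ones. The golden rule gives (α²g²ρ²/2π)∫ω₁ω₂ dω₁ dcos ϑ Σ|𝒜|², or

$$\Gamma_{\gamma\gamma}=\frac{8\alpha^2g^2\rho^2}{9\pi m}\,x\,\Phi(x), \tag{22}$$

$$\Phi=\frac92\int_0^1\!df\!\int_0^1\!d\ell\;f(1-f)\,\frac{2(1-\ell)^2+\ell^2\,[1+(1-x\hat s)^2]}{(1-\hat s)^2}
=1+\frac{2x}{5}+\frac{3x^2}{100}-\frac{2x^3}{105}+\dots$$

Here ŝ = 2xf(1−f)ℓ.

**(c) Conversion.** Three bound electrons take part. One leaves with energy E = m + Q and momentum **p**, which now defines the z axis. In the gauge A⁰ = 0 the static nucleus does not couple to the exchanged photon.

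Put Σ = **σ·p**/(E+m) and 𝒩² = (E+m)/2E. If the ejected electron had momentum **q**, its transition current is

$$J^0=\mathcal N\Big(1+\frac{\Sigma\,\boldsymbol\sigma\cdot\mathbf q}{2m}\Big),\qquad \mathbf J=\mathcal N\Big(\Sigma\boldsymbol\sigma+\frac{\boldsymbol\sigma\,\boldsymbol\sigma\cdot\mathbf q}{2m}\Big).$$

Up to an overall sign, the captured pair sees the field

$$\mathbf a=4\pi\alpha\,\frac{\mathbf J-\mathbf kJ^0/Q}{k^2-Q^2},\qquad \mathbf k=\mathbf p-\mathbf q,\qquad \mathbf k\cdot\mathbf a=-\frac{4\pi\alpha J^0}{Q}.$$

Consider two S electrons of opposite spin, at rest, and a third electron with small momentum **q**. Ejection of the third electron gives the trace of (17) over the spins of the captured pair:

$$\mathcal A_{\rm dir}=\tau\Big[1+\frac{\Sigma\,\boldsymbol\sigma\cdot\mathbf q}{2m}+\frac{\mathbf p\cdot\mathbf q}{2mQ}\Big],\qquad \tau=-\frac{2\pi\alpha\mathcal N}{mQ^2}. \tag{23}$$

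In the two exchange terms an S electron is ejected. The identity (ξ∧↑)↓ − (ξ∧↓)↑ = −ξ joins them into one matrix product, with the spin matrices of **a** on the left:

$$\mathcal A_{\rm ex}=-\tau\Big(1-\frac{\boldsymbol\sigma\cdot\mathbf q}{2m}\Big)-\frac{(\mathbf p\cdot\mathbf q)\,T(0)-\mathbf q\cdot\mathbf a}{2mQ}.$$

In this term **a** = −τ(QΣ**σ** − **p**). Using (**p**×**σ**)·**σ** = 2i**σ·p** in (17) gives T(0) = τ[E + (Q−m)Σ]/2m. The sum is

$$\mathcal A_{\rm dir}+\mathcal A_{\rm ex}=\frac{\tau}{2m}\Big[\boldsymbol\sigma_\perp\cdot\mathbf q_\perp+\frac{3-x}{2}\Big(\sigma_z+\frac pQ\Big)q_z\Big]. \tag{24}$$

It vanishes at **q** = 0, because three S electrons cannot meet at one point. A P electron is needed. Summing over spins and P orbitals and multiplying by the phase space factor pE/π gives

$$\Gamma_e=\frac{\pi\alpha^2g^2\rho^2d}{2m^6}\;\frac{(2+x)^{3/2}\,(9+7x-5x^2+x^3)}{x^{9/2}} . \tag{25}$$

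As a check, take Q ≪ m and use the Coulomb gauge. Let electron 3 be ejected, so that **k** = **p** − **q**₃. The change of nuclear charge and the repulsion by the captured electrons give

$$\frac{4\pi\alpha}{k^2}\Big[\frac2Q-\sum_{i=1,2}\frac1{Q+k^2/2m-\mathbf q_i\cdot\mathbf k/m}\Big].$$

With δ = **p·q**/mQ, this is |τ|(1 + δ/2) for **q**₃ = **q** and |τ|(1 − δ/4) for **q**₁ = **q**. The difference, 3|τ|δ/4, agrees with (24).

A factorised shake-off amplitude [8] has no exchange term, so it cannot be extended to Q far above the K binding energy. The applications made in [8] lie below that energy and are not tested by (24).

## Consequences for experiments and targets

The tables use m_ββ = 1 eV, g_A = 1.27 and R = 1.2A^{1/3} fm. Following [1], I take M^{0ν}/R = 0.7 fm⁻¹ and y_K² = (ζm)³(2ζmR)^{2γ−2}/π.

**Table I.** Single-photon rates [1/y] from eqs. (14)–(16) for the three highest-Q cases of [1].

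| Atom | Q [keV] | 1S,2S in [1] | 1S,2S without exchange | 1S,2S | 1S,2P |
|---|---|---|---|---|---|
| ⁹²Mo | 1628 | 2×10⁻³² | 7×10⁻³³ | 2×10⁻³⁶ | 7×10⁻³⁵ |
| ¹⁴⁴Sm | 1730 | 1×10⁻³¹ | 7×10⁻³² | 1×10⁻³⁴ | 2×10⁻³³ |
| ¹⁶²Er | 1781 | 2×10⁻³⁰ | 1×10⁻³¹ | 3×10⁻³⁴ | 4×10⁻³³ |

Table I applies the asymptotic formulas at x ≈ 3.3, so its entries are order-of-magnitude estimates. Precise values require a numerical evaluation of (8)–(10), which is not done here. The rate that remains is 1S,2P capture, some 50 to 500 times below the estimates of [1].

**Table II.** Leading-order rates and ratios for the targets of [9,10], with unscreened orbitals.

| Atom | x | Γ_γ [1/y] | Γ_{1S,2S}/Γ_γ | Γ_γγ/Γ_γ | Γ_e/Γ_γ |
|---|---|---|---|---|---|
| ³⁶Ar | 0.84 | 3×10⁻³⁷ | 3×10⁻³ | 0.34 | 8×10⁻⁵ |
| ⁴⁰Ca | 0.37 | 1×10⁻³⁶ | 3×10⁻³ | 0.06 | 2×10⁻³ |

The ratios in Table II contain neither m_ββ nor the nuclear matrix element. Coulomb corrections of order πζ may change them by a factor of about two. Screening lowers d and raises Γ_γγ/Γ_γ in inverse proportion. The ratio Γ_e/Γ_γ does not depend on d.

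In ⁴⁰Ca, therefore, roughly nine decays in ten give a single photon, and conversion is negligible. AMoRE quotes a containment efficiency of 0.47–0.57 for that photon, but uses 0.91–0.93 overall because conversion is assumed to dominate [10]. The present branching ratios imply 0.5–0.6. For the mass mechanism, a simple rescaling takes the limit of 2.0×10²² y to about 1.2×10²² y.

In ³⁶Ar conversion is negligible too, as argued in [7]. The two-photon continuum, however, takes a fraction of order one quarter. A limit on the 430 keV line is thus a limit on a partial half-life.

## The two-neutrino background

Treat the nuclear energy denominators of the 2ν mode as constants. Both left-handed neutrino fields then act at one point and form a spin singlet. The electrons enter through the operator η₁η₂ of eq. (2), so the radiative factor is the same as in the 0ν mode.

The phase space for two neutrinos of total energy U is proportional to ∫k²(U−k)²dk ∝ U⁵, the familiar law for 2ν capture [16]. Normalising to the non-radiative KK rate Γ_{2ν}, with energy release Q_{KK},

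$$\frac{d\Gamma_{2\nu\gamma}}{d\omega}=\Gamma_\gamma(\omega)\,\frac{\Gamma_{2\nu}}{2\pi V^2}\Big(\frac{Q-\omega}{Q_{KK}}\Big)^5 . \tag{26}$$

This replaces the cubic endpoint of [1]. For a given pair of holes and a line away from resonance, integration over Q − D/2 < ω < Q gives the signal-to-background ratio

$$R_{S/B}=\frac{768\,\pi V^2Q_{KK}^5}{\Gamma_{2\nu}\,D^6}. \tag{27}$$

For ³⁶Ar with resolution D = 3 keV and the inputs above, this is 2×10¹³ × (T₁/₂^{2ν}/10²⁹ y).

In conclusion, one antisymmetrised amplitude describes radiative 0ν2EC from the atomic resonance to arbitrarily large Q. Far from resonance, the Pauli principle suppresses both the S,S photon line and conversion by three S electrons. Non-resonant searches should be analysed with the 1S,2P line as the signal, together with the two-photon continuum in the lightest atoms.
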